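\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[english]{babel}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hq}{\mathbb{H}}
\newcommand\ka{\mathfrak{a}}
\newcommand\kG{\mathcal{G}}
\newcommand\kK{\mathcal{K}}
\newcommand\kR{\mathcal{R}}
\newcommand\la{\lambda}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\conv}{\operatorname{conv}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{rem}{Remark}[section]

\title{Log-concavity in the Dunkl and Heckman--Opdam theories of type $A$:
representing measures, Brunn--Minkowski inequality, random matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Bessel function and the hypergeometric function of type $A_{n-1}$ with
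multiplicity $k>0$ are Laplace transforms of positive measures. We prove that, at
every regular point, these measures are log-concave if and only if $k\ge1$. In this
range their densities, suitably normalized, are log-concave jointly in the two
variables. This extends Okounkov's Brunn--Minkowski inequality for weight
multiplicities, in type $A$, from $k=1$ to all $k\ge1$. We apply the result to
$\beta$-corners processes and to quaternionic matrices with a given spectrum.
\end{abstract}

\bigskip
\noindent{\bf Key Words:} Bessel functions, hypergeometric functions,
Duistermaat--Heckman measures, log-concavity, Gelfand--Tsetlin patterns, Cauchy
matrices.

\bigskip
\noindent{\bf A.M.S. Classification.} {\it Primary:} 33C67, 52A40.
{\it Secondary:} 33C52, 43A90, 60B20.

\section{Introduction}
The diagonal of a Hermitian matrix with spectrum $x$ lies in the convex hull of the
permutations of $x$. When the eigenvectors are chosen at random, the law of this
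diagonal is the Duistermaat--Heckman measure of a coadjoint orbit of $U(n)$, and it
describes the weight multiplicities of large irreducible representations. Okounkov
\cite{Ok} discovered that such measures satisfy a Brunn--Minkowski inequality: their
density is log-concave, even jointly in the orbit and in the weight. Related results
were obtained by Graham \cite{Gr} in K\"ahler geometry, while Karshon \cite{Ka}
showed that log-concavity may fail for general Hamiltonian actions. The description
of these measures by polytopes was extended to all finite Coxeter groups by Biane,
Bougerol and O'Connell \cite{BBO}. More recently Huh, Matherne, M\'esz\'aros and
St.~Dizier \cite{HMMS} proved a discrete version for the Kostka numbers.

The theories of Dunkl and of Heckman and Opdam place the Duistermaat--Heckman measure
in a family indexed by a multiplicity $k>0$. Indeed the Bessel function $J_\la(x)$
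and the hypergeometric function $F_\la(x)$ are Laplace transforms, in the variable
$\la$, of positive measures. For arbitrary root systems this is due to R\"osler
\cite{R} in the first case, and to McSwiggen and Sahi \cite{MS2} in the second. It
implies that these functions are log-convex in $\la$, a property which has led to
majorization inequalities for Jack polynomials \cite{MS1}. In type $A$ the values
$k=\frac12,1,2$ correspond to real, complex and quaternionic matrices, and a general
value of $k$ corresponds to the Dyson index $\beta=2k$. It is then natural to ask for
which multiplicities Okounkov's theorem holds. All the results recalled in the first
paragraph concern $k=1$. They rest on a complex structure, or on the fact that the
measure is a projection of the Lebesgue measure of a convex body, and neither is
available for other multiplicities. We do not know of any earlier answer for $k>1$
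at a regular point in rank at least two, even for quaternionic matrices.

In this paper we answer the question for all root systems of type $A$, in the
rational and in the trigonometric setting: log-concavity holds exactly when $k\ge1$
(Theorems \ref{main} and \ref{sharp}). The starting point is the known expression of
$J_\la$ and $F_\la$ as integrals over Gelfand--Tsetlin patterns. The weight in this
integral is a quotient of two products of log-concave factors, so that its Hessian
is a sum of terms of both signs. We show that the total has a sign. For this we write
the weight with Cauchy determinants, and we use the classical fact that a Cauchy
matrix with interlacing nodes becomes orthogonal after a diagonal scaling. We then
deduce a Brunn--Minkowski inequality with the optimal exponent, and some consequences
for random matrices. Our method is specific to type $A$. We do not settle the question
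for the other root systems, nor its discrete analogue for the coefficients of Jack
polynomials.

\section{Preliminaries}

Let $\ka=\R^n$ with its usual inner product $(\cdot,\cdot)$, and let
$\kR^+=\{e_i-e_j\mid i<j\}$. The Weyl group is the symmetric group $S_n$, and
$r_\alpha$ is the reflection associated to a root $\alpha$. The positive chamber is
$$\ka_+=\{x\in\R^n\mid x_1>\dots>x_n\}.$$
For a vector $x$ of any length, $\sigma(x)$ is the sum of its coordinates. We fix
$k>0$ and set $\rho=\frac k2\sum_{\alpha\in\kR^+}\alpha$. The Dunkl operators and
the Cherednik operators are respectively
$$\partial_\xi+k\sum_{\alpha\in\kR^+}\frac{(\alpha,\xi)}{(\alpha,x)}(1-r_\alpha)
\quad\text{and}\quad
\partial_\xi+k\sum_{\alpha\in\kR^+}\frac{(\alpha,\xi)}{1-e^{-(\alpha,x)}}(1-r_\alpha)
-(\rho,\xi).$$
If $T$ is one of these two families and $\la\in\C^n$, the system $p(T)f=p(\la)f$,
where $p$ runs over the symmetric polynomials, has exactly one analytic symmetric
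solution on $\ka$ with $f(0)=1$. It is the Bessel function $J_\la$ in the first case,
and the hypergeometric function $F_\la$ in the second. Both are symmetric in $\la$.

We treat the two cases together, with a parameter $\kappa\in\{0,1\}$:
$$\begin{array}{lll}
\kappa=0:&\quad s(r)=r,&\quad\Phi^n_\la=J_\la,\\[2pt]
\kappa=1:&\quad s(r)=2\sinh\frac r2,&\quad\Phi^n_\la=F_\la.
\end{array}$$
In both cases $s$ is odd and positive on $(0,\infty)$, and
\begin{equation}\label{ode}
s''=\frac{\kappa}{4}\,s,\qquad (s')^2-\frac{\kappa}{4}\,s^2=1 .
\end{equation}
For a vector $x$ of any length we set $\Delta(x)=\prod_{i<j}s(x_i-x_j)$.

\bigskip
\noindent\textit{The recursion formula.}
For $x\in\R^n$ and $y\in\R^{n-1}$, we write $y\prec x$ if
$$x_1>y_1>x_2>\dots>y_{n-1}>x_n,$$
and in this case we set
$$W(x,y)=\frac{\prod_{i=1}^n\prod_{j=1}^{n-1}|s(x_i-y_j)|}{\Delta(x)\Delta(y)}.$$
We have $\Phi^1_\la(x)=e^{\la x}$. For $n\ge2$, $x\in\ka_+$ and
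$\la=(\la',\la_n)\in\C^{n-1}\times\C$,
\begin{equation}\label{rec}
\Delta(x)^k\Phi^n_\la(x)=\frac{\Gamma(nk)}{\Gamma(k)^n}\int_{y\prec x}
e^{\la_n(\sigma(x)-\sigma(y))}\,W(x,y)^{k-1}\,\Delta(y)^k\Phi^{n-1}_{\la'}(y)\,dy .
\end{equation}
For $\kappa=0$ see \cite{OO} and \cite{GK}, and for $\kappa=1$ see \cite{S1},
\cite{S2} and \cite{HR}. From now on $n\ge2$.

\bigskip
\noindent\textit{The representing measures.}
Let $\kG$ be the open convex cone of Gelfand--Tsetlin patterns, that is, of families
$X=(x^1,\dots,x^n)$ with $x^m\in\R^m$ and $x^1\prec x^2\prec\dots\prec x^n$. For
$x\in\ka_+$, let $\kG(x)$ be the set of patterns with $x^n=x$. It is a bounded open
convex subset of $\R^{n(n-1)/2}$. We define
$$\Omega(X)=\prod_{m=2}^nW(x^m,x^{m-1}),\qquad
\wt(X)=\big(\sigma(x^m)-\sigma(x^{m-1})\big)_{1\le m\le n},$$
with $\sigma(x^0)=0$. It is classical that the linear map $\wt$ sends $\kG(x)$ onto
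the relative interior of $\conv(S_nx)$. Iterating (\ref{rec}) gives
\begin{equation}\label{gt}
\Phi^n_\la(x)=\frac{c_n}{\Delta(x)^{k}}\int_{\kG(x)}e^{(\la,\wt X)}\,\Omega(X)^{k-1}\,dX,
\qquad c_n=\prod_{m=2}^n\frac{\Gamma(mk)}{\Gamma(k)^m}.
\end{equation}
Therefore
\begin{equation}\label{lap}
\Phi^n_\la(x)=\int e^{(\la,\xi)}\,d\nu^n_x(\xi),
\end{equation}
where $\nu^n_x$ is the image under $\wt$ of the measure
$c_n\Delta(x)^{-k}\Omega^{k-1}dX$ on $\kG(x)$. We call $\nu_x^n$ the
\emph{representing measure}. It is determined by (\ref{lap}), hence it is
$S_n$-invariant. The function $\Phi^n_\la$ is continuous on $\ka$, and the supports
of the $\nu^n_x$ remain bounded when $x$ does. Thus $x\mapsto\nu^n_x$ extends to a
weakly continuous map on $\overline{\ka_+}$, and (\ref{lap}) still holds there. The
mass of $\nu_x^n$ is $\Phi^n_0(x)$. It is positive, since $\Phi^n_\la(x)=1$ for
$\la=\kappa\rho$.

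\bigskip
\noindent\textit{Log-concavity.}
A function $f\ge0$ is log-concave if
$f((1-t)a+tb)\ge f(a)^{1-t}f(b)^t$ for all $a,b$ and $t\in(0,1)$. A finite measure
$\mu$ is log-concave if $\mu((1-t)A+tB)\ge\mu(A)^{1-t}\mu(B)^t$ for all compact sets
$A,B$. We will use the following results of Pr\'ekopa \cite{P} and Borell \cite{B}.
\begin{itemize}
\item[(i)] If $f(a,u)$ is log-concave, then so is $a\mapsto\int f(a,u)\,du$.
\item[(ii)] A finite measure is log-concave if and only if it has a log-concave
density on the affine hull of its support.
\item[(iii)] Log-concavity of measures is preserved by linear images, by
multiplication by the exponential of a linear form, and by weak limits.
\end{itemize}

\section{Concavity of the Gelfand--Tsetlin weight}

\subsection{Cauchy matrices with interlacing nodes}
Let $D$ be the open convex cone of the $(a,b)\in\R^n\times\R^n$ such that
$$a_1>b_1>a_2>b_2>\dots>a_n>b_n .$$
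For $(a,b)\in D$, let $C=C(a,b)$ be the matrix with entries $C_{ij}=1/s(a_i-b_j)$.
The following lemma is classical, and we recall its proof in the appendix.

\begin{lem}\label{cauchy}
Let $(a,b)\in D$.
\begin{enumerate}
\item We have
$$|\det C|=\frac{\Delta(a)\Delta(b)}{\prod_{i,j}|s(a_i-b_j)|}.$$
\item There exist diagonal matrices $P$ and $Q$ with positive diagonal entries, such
that $U=PCQ$ is orthogonal.
\end{enumerate}
\end{lem}

The next proposition is the main step of the paper.

\begin{prop}\label{convex}
The function $\log|\det C|$ is convex on $D$. More precisely, if $(a,b)\in D$,
if $u,v\in\R^n$, and if $U$ is as in Lemma \ref{cauchy}, then
\begin{equation}\label{hess}
\frac{d^2}{dt^2}\Big|_{t=0}\log|\det C(a+tu,b+tv)|\ \ge\
\sum_{i,j}U_{ij}^2\,\frac{(u_i-v_j)^2}{s(a_i-b_j)^2}.
\end{equation}
\end{prop}
\textbf{Proof of the proposition:} We keep the matrices $P$ and $Q$ of the point
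$(a,b)$ fixed, and we consider
$$M(t)=P\,C(a+tu,b+tv)\,Q .$$
Then $M(0)=U$, and $\log|\det M(t)|$ differs from the function in (\ref{hess}) by a
constant. Let $g=1/s$ and $\varphi=s'/s$. By (\ref{ode}),
$$g'=-\varphi\,g,\qquad
g''=\Big(2\varphi^2-\frac\kappa4\Big)g=\Big(\varphi^2+\frac1{s^2}\Big)g .$$
We write $d_{ij}=u_i-v_j$, $s_{ij}=s(a_i-b_j)$ and $\varphi_{ij}=\varphi(a_i-b_j)$.
The first two derivatives of $M$ at $t=0$ have entries
$$M'_{ij}=-U_{ij}\,d_{ij}\,\varphi_{ij},\qquad
M''_{ij}=U_{ij}\,d_{ij}^2\Big(\varphi_{ij}^2+\frac1{s_{ij}^2}\Big).$$
Since $M(0)^{-1}=U^T$, we get
\begin{equation}\label{second}
\frac{d^2}{dt^2}\Big|_{t=0}\log|\det M(t)|=\tr(U^TM'')-\tr\big((U^TM')^2\big).
\end{equation}
The first trace is
$$\tr(U^TM'')=\sum_{i,j}U_{ij}^2d_{ij}^2\varphi_{ij}^2
+\sum_{i,j}U_{ij}^2\frac{d_{ij}^2}{s_{ij}^2}.$$
For the second one, recall that $\tr(K^2)\le\tr(K^TK)$ for any real square matrix
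$K$, by the Cauchy--Schwarz inequality. We take $K=U^TM'$ and use once more that $U$
is orthogonal:
$$\tr\big((U^TM')^2\big)\le\tr\big((M')^TM'\big)
=\sum_{i,j}U_{ij}^2d_{ij}^2\varphi_{ij}^2 .$$
Inserting these two relations in (\ref{second}) gives (\ref{hess}).
\hfill$\blacksquare$

\begin{rem}\emph{
By the first part of Lemma \ref{cauchy}, the convexity amounts to the following
inequality between divided differences. If $z_1>\dots>z_{2n}$ and
$w\in\R^{2n}$, then
$$\sum_{\substack{i<j\\ j-i\text{ even}}}\frac{(w_i-w_j)^2}{s(z_i-z_j)^2}\ \le\
\sum_{\substack{i<j\\ j-i\text{ odd}}}\frac{(w_i-w_j)^2}{s(z_i-z_j)^2}.$$
There is little room in it. For $\kappa=0$ and $w=z$, the two sides are $n^2-n$ and
$n^2$.}
\end{rem}

\subsection{The weight of a pattern}
\begin{prop}\label{weight}
The function $\log W$ is concave on the cone $\{(x,y)\mid y\prec x\}$. Consequently
$\log\Omega$ is concave on $\kG$.
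\end{prop}
\textbf{Proof of the proposition:} We add a last coordinate to $y$ and send it to
$-\infty$. Let $S$ be a closed segment in the cone. For $R$ large enough and all
$(x,y)\in S$, the point $(x,(y,-R))$ belongs to $D$. By Lemma \ref{cauchy},
$$\frac{1}{s(R)\,|\det C(x,(y,-R))|}
=W(x,y)\,\frac{\prod_{i=1}^ns(x_i+R)}{s(R)\prod_{j=1}^{n-1}s(y_j+R)} .$$
By Proposition \ref{convex}, the left hand side is a log-concave function of
$(x,y)\in S$. Moreover $s(r+R)/s(R)$ tends to $e^{\kappa r/2}$ when $R\to\infty$, so
the right hand side converges pointwise to
$$W(x,y)\,e^{\frac\kappa2(\sigma(x)-\sigma(y))}.$$
This limit is therefore log-concave on $S$. As the exponent is linear, $W$ is
log-concave on $S$ too. The second claim follows by summing over the consecutive rows
of a pattern. \hfill$\blacksquare$

\section{Log-concavity of the representing measures}

\subsection{Joint log-concavity}
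Let $\kK$ be the set of pairs $(x,\xi)$ such that $x\in\ka_+$ and $\xi$ lies in the
relative interior of $\conv(S_nx)$. It is the image of $\kG$ under the linear map
$X\mapsto(x^n,\wt X)$, hence it is a convex cone. On the hyperplane
$\{\sigma(\xi)=\sigma(x)\}$ we use the measure $d\xi=d\xi_1\cdots d\xi_{n-1}$.

\begin{theo}\label{main}
Let $n\ge2$, $k\ge1$ and $\kappa\in\{0,1\}$.
\begin{enumerate}
\item There exists a continuous function $A:\kK\to(0,\infty)$ such that, for all
$x\in\ka_+$,
$$d\nu^n_x(\xi)=\Delta(x)^{-k}A(x,\xi)\,\mathbf 1_{\kK}(x,\xi)\,d\xi ,$$
and $\log A$ is concave on $\kK$.
\item For every $x\in\overline{\ka_+}$, the measure $\nu^n_x$ is log-concave.
\end{enumerate}
\end{theo}
\textbf{Proof of the theorem:} We change coordinates in the space of patterns. For
$1\le m\le n-1$, we replace the last entry of the row $x^m$ by
$\xi_m=\sigma(x^m)-\sigma(x^{m-1})$. Let $u\in\R^{(n-1)(n-2)/2}$ denote the other
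entries of these rows. This change of coordinates is linear and triangular, with
Jacobian $\pm1$. Thus the first formula of the theorem holds with
$$A(x,\xi)=c_n\int(\mathbf 1_{\kG}\,\Omega^{k-1})(x,\xi,u)\,du ,$$
where no integration is needed if $n=2$.

Since $k\ge1$ and $\kG$ is convex, Proposition \ref{weight} shows that the integrand
is log-concave in $(x,\xi,u)$. By (i), the function $A$ is log-concave. For
$(x,\xi)\in\kK$, the integrand is positive on a nonempty open set of values of $u$,
so $A(x,\xi)>0$. A finite concave function on a bounded open convex set is bounded
above by an affine function. Hence $\Omega$ is bounded on $\kG(x)$, and $A(x,\xi)$ is
finite. Thus $\log A$ is a finite concave function on the relatively open convex set
$\kK$, and in particular it is continuous. This proves the first claim.

The second claim follows from (ii) when $x\in\ka_+$. It extends to the walls by (iii)
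and the weak continuity of $x\mapsto\nu_x^n$. \hfill$\blacksquare$

\bigskip
For $k=1$, the function $A$ is proportional to the volume of a section of the
Gelfand--Tsetlin polytope, and we recover the theorem of \cite{Ok} for the weights of
$U(n)$. Another familiar property of weight multiplicities extends at once.

\begin{cor}\label{mono}
Let $k\ge1$ and $(x,\eta)\in\kK$. Then $A(x,\xi)\ge A(x,\eta)$ for every
$\xi\in\conv(S_n\eta)$. In particular the density of $\nu^n_x$ is maximal at the
center of $\conv(S_nx)$.
\end{cor}
\textbf{Pro/of of the corollary:} The function $\log A(x,\cdot)$ is concave and
$S_n$-invariant, and $\xi$ is a convex combination of permutations of $\eta$.
\hfill$\blacksquare$

\subsection{A Brunn--Minkowski inequality}
In the rational case the theorem improves by homogeneity. We set
$$d=k\,\frac{n(n-1)}2-(n-1).$$
For $k\ge1$ this number is positive, except when $n=2$ and $k=1$, in which case $A$
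is constant.

\begin{theo}\label{bm}
Assume that $\kappa=0$, $k\ge1$ and $d>0$. For all $(x,\xi)$ and $(y,\eta)$ in $\kK$,
$$A(x+y,\xi+\eta)^{1/d}\ \ge\ A(x,\xi)^{1/d}+A(y,\eta)^{1/d}.$$
Equivalently, $A^{1/d}$ is concave on $\kK$. No larger power of $A$ is concave on
$\kK$.
\end{theo}
\textbf{Proof of the theorem:} We have $J_\la(tx)=J_{t\la}(x)$, so $\nu^n_{tx}$ is
the image of $\nu^n_x$ under the dilation of ratio $t>0$. Its density is therefore
homogeneous of degree $-(n-1)$ in $(x,\xi)$, and $f=A^{1/d}$ is homogeneous of degree
one. By Theorem \ref{main}, the set $\{f\ge1\}$ is convex. For $p,q\in\kK$ it
contains $p/f(p)$ and $q/f(q)$, hence also their convex combination
$(p+q)/(f(p)+f(q))$. This gives $f(p+q)\ge f(p)+f(q)$. A larger power of $A$ is
homogeneous of degree greater than one, so it is strictly convex along each ray of
$\kK$. \hfill$\blacksquare$

\subsection{The case $k<1$}
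We now show that the condition on $k$ is necessary, in every rank and at every
regular point.

\begin{theo}\label{sharp}
Let $n\ge2$, $0<k<1$ and $\kappa\in\{0,1\}$. Then $\nu_x^n$ is not log-concave for
any $x\in\ka_+$.
\end{theo}
\textbf{Proof of the theorem:} We argue by induction on $n$. For $n=2$, the image of
$\nu^2_x$ under $\xi\mapsto\xi_1$ has a density proportional to
$$\big(s(x_1-\xi_1)\,s(\xi_1-x_2)\big)^{k-1}$$
on the interval $(x_2,x_1)$. This density is unbounded near the endpoints. By (ii)
and (iii), $\nu^2_x$ is not log-concave.

Let $n\ge3$, and assume that $\nu^n_x$ is log-concave for some $x\in\ka_+$. For
$\tau>0$, let $\mu_\tau$ be the image of $e^{-\tau\xi_n}\nu^n_x$ under the projection
on the first $n-1$ coordinates. By (iii), it is log-concave. Formula (\ref{rec}) with
$\la_n=-\tau$ shows that $\mu_\tau$ is a positive multiple of
$$\int\nu^{n-1}_y\,d\Lambda_\tau(y),$$
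where $\Lambda_\tau$ is the probability measure on the box
$\prod_{j=1}^{n-1}(x_{j+1},x_j)$ whose density is proportional to
$$e^{\tau\sigma(y)}\,W(x,y)^{k-1}\Delta(y)^k .$$
On the closure of this box, $\sigma$ attains its maximum only at
$x'=(x_1,\dots,x_{n-1})$. The function $W(x,y)^{k-1}\Delta(y)^k$ is positive and
integrable on the box. Hence $\Lambda_\tau$ converges weakly to the Dirac mass at
$x'$ when $\tau\to\infty$. Since $y\mapsto\nu^{n-1}_y$ is weakly continuous, the above
mixture converges weakly to $\nu^{n-1}_{x'}$, which is therefore log-concave by
(iii). But the coordinates of $x'$ are distinct, and this contradicts the induction
hypothesis. \hfill$\blacksquare$

\section{Applications to random matrices}

\subsection{The $\beta$-corners process}
Let $\kappa=0$ and $\beta=2k$. For $x\in\ka_+$, the measure
$c_n\Delta(x)^{-k}\Omega^{k-1}dX$ is a probability measure on $\kG(x)$, called the
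$\beta$-corners process with top row $x$. For $\beta=1,2,4$ it is the joint law of
the spectra of the upper left corners of a random self-adjoint matrix with spectrum
$x$, see \cite{N}. Gorin and Marcus \cite{GM} determined the point around which it
concentrates when $\beta\to\infty$, and its Gaussian fluctuations around this point.
Proposition \ref{weight} gives a global information for fixed $\beta$.

\begin{cor}
For $x\in\ka_+$, the $\beta$-corners process with top row $x$ is log-concave if and
only if $\beta\ge2$. In this case the joint law of any family of its entries is
log-concave.
\end{cor}
\textbf{Proof of the corollary:} For $\beta\ge2$, we apply Proposition \ref{weight},
then (ii) and (iii). Conversely, if the process is log-concave then so is its image
$\nu^n_x$, and Theorem \ref{sharp} forces $\beta\ge2$. \hfill$\blacksquare$

\subsection{The Schur--Horn and Kostant measures}
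Let $\mathbb F$ be one of $\R$, $\C$, $\Hq$, and let $k=\frac12\dim_\R\mathbb F$. Let
$V$ be Haar distributed in the unitary group $U(n,\mathbb F)$, and let $x\in\ka_+$.
We consider the matrices
$$Y=V\operatorname{diag}(x_1,\dots,x_n)V^*,\qquad Z=\exp Y .$$
The linear convexity theorem of Kostant describes the range of the diagonal of $Y$.
The nonlinear one describes the range of the Iwasawa projection
$$H(Z)=\Big(\log\frac{D_m(Z)}{D_{m-1}(Z)}\Big)_{1\le m\le n},$$
where $D_0=1$ and $D_m(Z)$ is the product of the $m$ eigenvalues of the upper left
$m\times m$ corner of $Z$. Both ranges are equal to $\conv(S_nx)$, whatever
$\mathbb F$ is. The shape of the two distributions does depend on $\mathbb F$.

\begin{cor}
The laws of the diagonal of $Y$ and of $H(Z)$ are log-concave if $\mathbb F=\C$ or
$\mathbb F=\Hq$. Neither of them is log-concave if $\mathbb F=\R$.
\end{cor}
\textbf{Proof of the corollary:} For these three values of $k$, the functions $J_\la$
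and $F_\la$ are spherical functions. Their integral formulas (see \cite{FK} and
\cite{GK}) read
$$J_\la(x)=\mathbb E\,e^{(\la,\operatorname{diag}Y)},\qquad
F_\la(x)=\mathbb E\,e^{(\la-\rho,H(Z))}.$$
Hence the first law is $\nu^n_x$ with $\kappa=0$, and the second one is
$e^{(\rho,\xi)}\nu^n_x$ with $\kappa=1$. We conclude with (iii) and Theorems
\ref{main} and \ref{sharp}. \hfill$\blacksquare$

\bigskip
The complex case is the known one. In the quaternionic case, Theorem \ref{bm} shows
moreover that the density of the diagonal of $Y$, raised to the power $1/(n-1)^2$, is
concave on the relative interior of its support.

\section{Appendix: the inverse of a Cauchy matrix}
We prove Lemma \ref{cauchy}. Cauchy's determinant formula states that
\begin{equation}\label{det}
\det C=\frac{\prod_{i<l}s(a_i-a_l)\,s(b_l-b_i)}{\prod_{i,j}s(a_i-b_j)} .
\end{equation}
The case $\kappa=1$ follows from the case $\kappa=0$, since then
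$s(a-b)=e^{-(a+b)/2}(e^a-e^b)$. This gives the first claim.

The matrix obtained by deleting the row $i$ and the column $j$ of $C$ is again a
Cauchy matrix. We divide its determinant by (\ref{det}). The factors containing $a_i$
or $b_j$ in the numerator of (\ref{det}) have product
$$(-1)^{i+j}\prod_{l\ne i}s(a_i-a_l)\prod_{l\ne j}s(b_l-b_j),$$
and those in the denominator have product
$$\frac{1}{s(a_i-b_j)}\prod_{l}s(a_i-b_l)\prod_ls(a_l-b_j).$$
By Cramer's rule we obtain $(C^{-1})_{ji}=p_i\,q_j\,C_{ij}$, where
$$p_i=\frac{\prod_ls(a_i-b_l)}{\prod_{l\ne i}s(a_i-a_l)},\qquad
q_j=\frac{\prod_ls(a_l-b_j)}{\prod_{l\ne j}s(b_l-b_j)} .$$
We now use the interlacing. The numerator and the denominator of $p_i$ each have
exactly $i-1$ negative factors. Those of $q_j$ each have exactly $n-j$ negative
factors. Thus $p_i>0$ and $q_j>0$. Let $P=\operatorname{diag}(\sqrt{p_i})$ and
$Q=\operatorname{diag}(\sqrt{q_j})$. Then $C^{-1}=Q^2C^TP^2$, and so
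$$(PCQ)^T(PCQ)=Q\,C^TP^2C\,Q=I .$$
This is the second claim. \hfill$\blacksquare$

\end{document}
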